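# Training Quantum Patch-Based Autoencoders for Anomaly Segmentation with a Near-Optimal Number of Shots

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum patch-based autoencoder (QPB-AE) localizes image anomalies with an encoder on $n=\log_2 d$ qubits, where $d$ is the number of pixels per patch. It is trained by local optimization on SWAP test outcomes, with no guarantee on the cost reached or the measurements required. In this paper, we give a training procedure for the same model that provably comes within $\varepsilon$ of the global optimum. For a fixed bottleneck and optimal cost at most $L$, it uses $O(n\log n\,(L+\varepsilon)/\varepsilon^2)$ patch states, measured one at a time. For well-compressible data, this improves the $\varepsilon^{-2}$ scaling of shadow-based training to $\varepsilon^{-1}$. For matrix product state encoders, we prove that the bound is optimal up to the factor $\log n$, and that every optimizer driven by the SWAP test needs $\Omega(n^2(L+\varepsilon)/\varepsilon^2)$ states. For unrestricted encoders with latent dimension $K$, we show that the optimal number of states is $\Theta(Kd/\varepsilon+K^2L/\varepsilon^2)$.

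## I. Introduction

Anomaly segmentation asks which pixels of an image depart from normal data. Since examples of defects are rare, a common approach is to train an autoencoder on normal images and to flag the regions that it fails to reconstruct.

A quantum autoencoder compresses a state by driving some of its qubits, the *trash*, to a fixed reference [2]. Madeira, Poggiali and Lorenz [1] applied this idea to image patches. Their QPB-AE has a logarithmic number of parameters and obtains its anomaly map from measurements. It was evaluated in noiseless simulation, and its behavior with limited data was left as an open question.

On hardware, every measurement consumes a patch state. The cost of a good encoder is small, so it must be estimated to small error. It is therefore important to know how many states training requires.

In this work, we answer this question with nearly matching bounds. The main idea is to filter each patch through a mixture of the encoders still under consideration. Patches that these encoders compress well are mostly discarded, together with their shot noise.

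We make three contributions.

- We give a single-copy training procedure for any ansatz, with a global optimality guarantee (Theorem 1) and resulting guarantees on the anomaly map (Corollary 1).
- We prove that it is nearly optimal for matrix product state (MPS) encoders, and that no optimizer using the SWAP test readout can match it (Theorem 2).
- We determine, up to constants, the number of states needed to train an unrestricted quantum autoencoder (Theorem 3).

Section II reviews earlier work. Section III describes the model and its training, and Section IV fixes the setting of the analysis. Section V contains the theorems and proofs, and Section VI concludes.

## II. Related work

Recent studies apply quantum autoencoders to brain MRI and other anomaly detection tasks [3], [4]. These works are empirical. On the theoretical side, the best trash fidelity of an unrestricted encoder is the sum of the largest eigenvalues of the average input [5]. Generalization bounds in terms of the number of trainable gates are also known [6].

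Several works reduce the measurement cost of training. Classical shadows [7] allow a circuit to be optimized classically after the data have been measured [8], [9]. With joint measurements, shadow tomography evaluates $N$ candidates from $O(\log^2N/\varepsilon^2)$ copies [10]. The closest MPS to an unknown state can be learned from polynomially many copies [11]. All these guarantees scale at best as $\varepsilon^{-2}$, even when the data can be compressed perfectly.

Training an unrestricted encoder is a form of quantum principal component analysis, for which $O(Kd/\varepsilon^2)$ copies suffice [12], [13]. The latter work also proves relative-error bounds for tomography. To our knowledge, it has not been shown before that the $\varepsilon^{-2}$ term can be made independent of $d$.

We build on several known ideas. Postselection is used in adaptive tomography to obtain fast rates in infidelity [14]. Elimination with optimal designs comes from linear bandits [15], and our design is computed by a variant of Wynn's algorithm [16]. Uniform median-of-means bounds through the VC dimension appear in [17]. Theorem 2 uses Assouad's method [18], whose use under communication constraints is developed in [19]. Theorem 3 uses a variant of the estimator of [20], and the excess-risk identity and spectral splitting of [21].

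## III. Model

### A. Architecture

#### 1) Image data embedding

As in [1], a nonzero patch with $d=2^n$ pixels is normalized and stored in the amplitudes of a state $|\phi\rangle$. The encoder $U$ keeps $b\ge1$ latent qubits, and we write $K=2^b$. The values used in [1] are $K=2$ and $K=4$.

The fidelity of the trash with the all-zero reference is $\langle\phi|\Pi|\phi\rangle$, where
$$\Pi=U^\dagger\big(|0\rangle\langle0|^{\otimes(n-b)}\otimes I\big)U$$
is a projector of rank $K$. We identify an ansatz with its set $\mathcal P$ of projectors, which we assume compact.

The anomaly map $Y$ assigns to each pixel the average of $1-\langle\phi|\Pi|\phi\rangle$ over the patches covering it. We assume that every pixel is covered.

#### 2) Encoder circuit and parameter scaling

An MPS encoder applies two-qubit blocks to the pairs $(1,2),(2,3),\dots,(n-1,n)$, in this order. We take the last $b$ qubits as latent. We consider two kinds of block:

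- The *two-parameter block* of [1] consists of an $R_Y$ rotation on each qubit and a CNOT. We take the first qubit as control and allow the CNOT before or after the rotations.
- The *general block* is an arbitrary two-qubit gate, which is a product of 15 Pauli rotations up to a phase.

Our upper bound does not depend on these conventions. It depends only on the VC dimension $v$ of the sets
$$\{(X,t):\operatorname{tr}(\Pi X)>t\},\qquad \Pi\in\mathcal P,$$
where $X$ is Hermitian and $t$ is real.

**Lemma 1.** *If the encoder consists of $p$ Pauli rotations and any fixed gates, then $v=O(p\log(p+1))$. In particular, $v=O(n\log n)$ for both MPS encoders.*

*Proof.* Conjugation by a Pauli rotation is affine in $(\cos\theta,\sin\theta)$. Hence $\operatorname{tr}(\Pi X)-t$ is a polynomial of degree at most $p$ in $2p$ real variables. By Warren's bound, $N\ge k$ polynomials of degree at most $D$ in $k$ variables have at most $(8eDN/k)^k$ sign patterns [22]. Shattering $N\ge2p$ points therefore requires $2^N\le(4eN)^{2p}$. ∎

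#### 3) Filter circuit

Fix $0<\eta\le1/2$ and let $A_\Pi=I-(1-\eta)\Pi$. For a positive definite $M$, define
$$Z_\Pi=M^{-1/2}A_\Pi M^{-1/2}-I .$$
We write $Z_\pm$ for the positive and negative parts of a Hermitian matrix $Z$. The following lemma shows that a few encoders can represent an arbitrarily large set of candidates.

**Lemma 2.** *For every finite set $\mathcal C$ of rank-$K$ projectors, there is a convex combination $M=\sum_i\pi_iA_{\Pi_i}$, with at most $1+3K\ln(1/\eta)$ terms $\Pi_i\in\mathcal C$, such that*
$$\operatorname{tr}(Z_\Pi)_+\le4K,\qquad \operatorname{tr}(Z_\Pi)_-\le K\qquad\text{for all }\Pi\in\mathcal C .$$

*Proof.* For any such convex combination, $A_\Pi-M=(I-M)-(1-\eta)\Pi$ with $I-M\succeq0$. Thus $Z_\Pi$ has at most $K$ negative eigenvalues. They are all at least $-1$, which gives the second bound.

Start from $M=A_\Pi$ for any $\Pi\in\mathcal C$. While some $\Pi$ violates the first bound, replace $M$ by $(1-\alpha)M+\alpha A_\Pi$, with $\alpha=1/(2K)$. This multiplies $\det M$ by
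$$\det(I+\alpha Z_\Pi)\ge\big(1+\alpha\operatorname{tr}(Z_\Pi)_+\big)(1-\alpha)^K>\tfrac32 .$$
The determinant starts at $\eta^K$ and never exceeds 1. Hence there are at most $3K\ln(1/\eta)$ updates. ∎

The filter acts on one patch state in three steps.

1. Prepare a selector register in $\sum_i\sqrt{\pi_i}|i\rangle$ and apply the encoder $U_i$ of $\Pi_i$, controlled on $i$.
2. Coherently set a flag qubit to $|1\rangle$ if the trash is nonzero, and to $\sqrt{1-\eta}|0\rangle+\sqrt\eta|1\rangle$ otherwise. Measure the flag.
3. If the flag is 1, apply a uniformly random Clifford unitary $G$ to the selector and patch registers. Measure them, obtaining $y$.

The Kraus operator for flag 1 is
$$V=\sum_i\sqrt{\pi_i}\,|i\rangle\otimes U_iA_{\Pi_i}^{1/2}.$$
Since $V^\dagger V=M$, the map $W=VM^{-1/2}$ is an isometry. Let $D$ be the joint dimension of the two registers. We record $X=0$ if the flag is 0, and otherwise
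$$X=W^\dagger\big((D+1)G^\dagger|y\rangle\langle y|G-I\big)W .$$

The matrix in parentheses is a Clifford shadow. It is unbiased, and it estimates any observable $O$ with variance at most $3\operatorname{tr}O^2$ [7]. Its second moment is therefore at most $4\|O\|_F^2$.

On input $\rho$, the flag equals 1 with probability $q=\operatorname{tr}(M\rho)$. The unnormalized state is then $W\sigma W^\dagger$, with $\sigma=M^{1/2}\rho M^{1/2}$. Consequently, for every Hermitian $O$,
$$\mathbb E X=\sigma,\qquad \operatorname{Var}\big[\operatorname{tr}(OX)\big]\le4q\|O\|_F^2 .\tag{1}$$

### B. Training and optimization

Draw a normal image, a uniform pixel, and a uniform patch covering that pixel. Let $\rho$ be the average of the resulting state $|\phi\rangle\langle\phi|$. The training cost of [1], averaged over images, is exactly
$$\mathcal L(\Pi)=1-\operatorname{tr}(\Pi\rho).$$

Suppose that $\mathcal P$ is finite, and set $\mathcal P_0=\mathcal P$ and $T=\lceil\log_2(1/\varepsilon)\rceil$. For $t=0,\dots,T-1$, we proceed as follows.

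1. Set $\Delta_t=2^{-t}$ and $\eta=\Delta_t/2$, and apply Lemma 2 to $\mathcal P_t$.
2. Run the filter on fresh patches. For every $\Pi\in\mathcal P_t$, estimate
$$g(\Pi)=\operatorname{tr}(Z_\Pi\sigma)=(1-\eta)\mathcal L(\Pi)+\eta-q\tag{2}$$
to accuracy $a=\Delta_t/16$, as described in Section V-A.
3. Let $\mathcal P_{t+1}$ contain the candidates whose estimate is within $2a$ of the smallest one.

The output is any member of $\mathcal P_T$.

For a continuous ansatz, we first pass to an $\varepsilon/2$-net in operator norm and train to accuracy $\varepsilon/2$. This raises the optimal cost by at most $\varepsilon/2$ and does not increase $v$.

## IV. Analysis setup

### A. Data

A training procedure receives independent copies of $\rho$ and accesses them only through measurements. Each copy is one prepared patch. If every copy comes from a fresh image, then $\mathcal L$ is the population cost, and our bounds are also generalization bounds.

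We write $L^*=\min_{\Pi\in\mathcal P}\mathcal L(\Pi)$. The procedure is given a number $L\in[0,1]$ with $L^*\le L$. The choice $L=1$ makes no assumption on the data.

### B. Metrics

Training *succeeds* if it outputs $\hat\Pi\in\mathcal P$ with $\mathcal L(\hat\Pi)\le L^*+\varepsilon$. We count the copies used. The symbols $O$, $\Omega$ and $\lesssim$ hide absolute constants.

### C. Uniform estimation

**Lemma 3.** *Let $\mathcal O$ be a family of observables whose VC dimension, defined as for $v$, is at most $w$. Suppose that $\mathbb EX=\sigma$ and $\operatorname{Var}[\operatorname{tr}(OX)]\le s^2$ for all $O\in\mathcal O$. Then*
$$O\big((w+\log(1/\delta))(1+s^2/a^2)\big)$$
*samples of $X$ estimate all the values $\operatorname{tr}(O\sigma)$ within $a$, with probability at least $1-\delta$.*

*Proof.* Average the samples in blocks of size $\lceil8s^2/a^2\rceil$. By Chebyshev's inequality, a block mean $\bar X$ satisfies either of the events $\pm\operatorname{tr}O(\bar X-\sigma)>a$ with probability at most $1/8$.

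For each sign, these events form a class of VC dimension at most $w$. By the Vapnik–Chervonenkis theorem [23], $O(w+\log(1/\delta))$ blocks make all their empirical frequencies at most $3/8$, with probability at least $1-\delta$. The median over the blocks is then within $a$, for every $O$. ∎

## V. Results

Table I summarizes the bounds for MPS encoders. The gain over classical shadows is a factor $1/(L+\varepsilon)$, which is large precisely when normal patches compress well.

**Table I.** Copies needed for the general-block MPS encoder, at fixed $K$ and constant confidence.

| Procedure | Measurement | Copies |
|---|---|---|
| SWAP test readout, any optimizer (Theorem 2) | one bit per copy | $\Omega(n^2(L+\varepsilon)/\varepsilon^2)$ |
| Shadow tomography [10] on a net | joint | $\tilde O(n^2/\varepsilon^2)$ |
| Classical shadows [7], with Lemmas 1 and 3 | single copy | $O(n\log n/\varepsilon^2)$ |
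| **Filtered training (Theorem 1)** | single copy | $O(n\log n\,(L+\varepsilon)/\varepsilon^2)$ |
| Any procedure (Theorem 2) | joint | $\Omega(n(L+\varepsilon)/\varepsilon^2)$ |

### A. Filtered training

**Theorem 1.** *For every ansatz and all $\varepsilon,\delta\in(0,1/2)$, the procedure of Section III-B succeeds with probability at least $1-\delta$ using*
$$O\!\left(K\big(v+K^2+K\log(1/\delta)\big)\,\frac{L+\varepsilon}{\varepsilon^2}\right)$$
*copies. Each run uses one copy, $O(K\log(1/\varepsilon))$ controlled encoders, one flag and one Clifford circuit.*

*Proof.* Let $\Pi^*$ be optimal. We maintain the invariant that $\Pi^*\in\mathcal P_t$ and that $\mathcal L\le L^*+\Delta_t$ on $\mathcal P_t$. It holds for $t=0$.

*Elimination.* Suppose that all estimates in round $t$ are within $a$. By (2), $\Pi^*$ minimizes $g$, so it survives. Every survivor has $g(\Pi)\le g(\Pi^*)+4a$, and hence
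$$\mathcal L(\Pi)-L^*\le\frac{4a}{1-\eta}\le\Delta_{t+1}.$$
The invariant is preserved, and $\Delta_T\le\varepsilon$.

*Estimation.* The filter is built from members of $\mathcal P_t$, so
$$q=\sum_i\pi_i\big(\eta+(1-\eta)\mathcal L(\Pi_i)\big)\le L+2\Delta_t .\tag{3}$$
Let $Q$ project onto the eigenvectors of $M$ with eigenvalue below $1/2$, and let $Q^\perp=I-Q$. Since $\operatorname{tr}(I-M)\le K$, the rank of $Q$ is at most $2K$. Write $Z=Z_\Pi$ and split it as $Z=Z'+QZQ$. Lemma 2 gives $\|Z\|_1\le5K$.

The matrix $R=Z+I$ is positive semidefinite and satisfies $Q^\perp RQ^\perp\preceq2Q^\perp$. Thus $\|Q^\perp ZQ^\perp\|\le1$, which gives $\|Q^\perp ZQ^\perp\|_F^2\le5K$. Moreover,
$$\|Q^\perp ZQ\|_F^2=\|Q^\perp RQ\|_F^2\le\|Q^\perp R^{1/2}\|^2\operatorname{tr}(QR)\le2(2K+4K).$$
Altogether, $\|Z'\|_F^2\le29K$.

The matrix $Z'$ is a fixed affine function of $\Pi$, so the family of all $Z'$ has VC dimension at most $v$. By (1), (3) and Lemma 3, all the values $\operatorname{tr}(Z'\sigma)$ can be estimated within $a/2$ from
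$$O\big(K(v+\log(1/\delta_t))(L+\Delta_t)/\Delta_t^2\big)$$
copies, with failure probability $\delta_t/2$.

For the remaining block, consider the observables $|u\rangle\langle u|$ with $u$ a unit vector in the range of $Q$. They are quadratic in at most $4K$ real variables, so Warren's bound gives VC dimension $O(K)$. All the values $\langle u|\sigma|u\rangle$ can therefore be estimated within $a/(10K)$ from
$$O\big(K^2(K+\log(1/\delta_t))(L+\Delta_t)/\Delta_t^2\big)$$
copies, with failure probability $\delta_t/2$. Since $\|QZQ\|_1\le5K$, the spectral decomposition of $QZQ$ yields $\operatorname{tr}(QZQ\,\sigma)$ within $a/2$. Adding the two estimates gives $g(\Pi)$ within $a$.

*Total cost.* Take $\delta_t=2^{t-T}\delta$, so that $\sum_t\delta_t\le\delta$. We have
$$\frac{L+\Delta_t}{\Delta_t^2}\le2^{t-T}\,\frac{L+\Delta_T}{\Delta_T^2},\qquad \Delta_T>\varepsilon/2 .$$
The series $\sum_{j\ge1}j2^{-j}$ converges, so summing over the rounds gives the bound. ∎

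### B. Anomaly maps

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\rho$. Let $\Pi^\circ$ project onto its top $K$ eigenvectors, and let $Y^\circ$ be the map of this ideal encoder.

**Corollary 1.** *Suppose that training succeeds.*

*(a) On a fresh normal image, the expected fraction of pixels with $Y>\tau$ is at most $(L^*+\varepsilon)/\tau$.*

*(b) If $\lambda_K>0$, then on every image, normal or anomalous, and at every pixel,*
$$|Y-Y^\circ|\le\sqrt{(L^*+\varepsilon)/\lambda_K}.$$

*Proof.* The mean of $Y$ over pixels and normal images is $\mathcal L(\hat\Pi)$, so (a) is Markov's inequality.

For (b), the relation $\lambda_K\Pi^\circ\preceq\rho$ gives $\lambda_K\operatorname{tr}\Pi^\circ(I-\hat\Pi)\le\mathcal L(\hat\Pi)$. This trace is the sum of the squared sines of the principal angles between the two subspaces. It is therefore at least $\|\hat\Pi-\Pi^\circ\|^2$. Each pixel of $Y-Y^\circ$ is an average of expectation values of $\Pi^\circ-\hat\Pi$. ∎

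At test time, [1] compares the input with its reconstruction. The two scores agree within a factor of two. Indeed, let $|\chi\rangle$ be the unnormalized latent vector obtained when the trash is zero, and set $f=\|\chi\|^2=\langle\phi|\Pi|\phi\rangle$. The latent state satisfies $|\chi\rangle\langle\chi|\preceq\rho_A\preceq I$. The reconstruction fidelity $F=\langle\chi|\rho_A|\chi\rangle$ thus lies in $[f^2,f]$, and $1-f\le1-F\le2(1-f)$.

### C. Comparison with SWAP test training

**Theorem 2.** *Let $n-b\ge4$ and $\varepsilon\le1/160$. Consider a procedure that trains the general-block MPS encoder with probability at least $2/3$ whenever $L^*\le L$.*

*(a) It needs $\Omega\big((n-b)(L+\varepsilon)/\varepsilon^2\big)$ copies, even with joint measurements.*

*(b) If it applies an adaptively chosen two-outcome measurement to each copy, it needs $\Omega\big((n-b)^2(L+\varepsilon)/\varepsilon^2\big)$ copies.*

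*For the two-parameter block, both bounds hold with $L=0$.*

Part (b) covers every optimizer whose data are SWAP tests between the trash and the reference.

*Proof.* We may assume $L\le1/8$.

*Hard instances.* Set
$$k=\lfloor(n-b)/4\rfloor,\qquad s=\frac{2L+40\varepsilon}{k}\le\frac12,\qquad\gamma=\frac{40\varepsilon}{ks}\le1 .$$
On four qubits, define
$$|\varphi_\pm\rangle=\sqrt{1-s}\,|0000\rangle+\sqrt{\tfrac{s(1\pm\gamma)}2}\,|0101\rangle+\sqrt{\tfrac{s(1\mp\gamma)}2}\,|1010\rangle .$$
Their overlap is $\kappa=1-s+s\sqrt{1-\gamma^2}\ge1-s\gamma^2$.

For a uniform $z\in\{\pm\}^k$, let $\psi_z=\bigotimes_j\varphi_{z_j}$, padded with zeros to $n-b$ qubits. Let $\rho_z=|\psi_z\rangle\langle\psi_z|\otimes I/K$. This is the uniform mixture of the patches $\psi_z\otimes|x\rangle$, all of which have nonnegative pixels.

*Cost of an encoder.* We have $1-\mathcal L(\Pi)=\langle\psi_z|\omega|\psi_z\rangle$, where $\omega=\operatorname{tr}_{\rm latent}\Pi/K$.

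The inverse encoder maps a basis state to a state of Schmidt rank at most 2 across every cut. Indeed, when the block crossing a cut acts, only one of the qubits to the left of the cut is involved, and the others are still in a basis state. Hence $\omega$ is a mixture of states with Schmidt rank at most 2 across every cut.

Conversely, every such pure state occurs as an $\omega$. To see this, let each block map the support of its two qubits, which has dimension at most 2, into $|0\rangle\otimes\mathbb C^2$. The last pair of trash qubits is then in a pure state, which we map to $|00\rangle$.

Keeping the two largest terms of each $\varphi_{z_j}$ therefore gives
$$1-L^*\ge f_*^k\ge1-L,\qquad f_*=1-\frac{s(1-\gamma)}2 .$$

Now fix any encoder. Let $\omega_j$ be the state of group $j$, conditioned on finding the earlier groups in $\varphi_{z_1},\dots,\varphi_{z_{j-1}}$. If this event has probability zero, take $\omega_j=|0000\rangle\langle0000|$. The state $\omega_j$ does not depend on $z_j$. With $f_j(\pm)=\langle\varphi_\pm|\omega_j|\varphi_\pm\rangle$,
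$$1-\mathcal L(\Pi)\le\prod_jf_j(z_j).$$

Each $\omega_j$ is a mixture of states whose first two qubits are supported in a two-dimensional subspace. On these qubits, the reduced states of $\varphi_\pm$ have spectrum $\big(1-s,\,s(1+\gamma)/2,\,s(1-\gamma)/2,\,0\big)$. Their sum has spectrum $(2-2s,s,s,0)$. Taking the two largest eigenvalues in each case gives
$$f_j(\pm)\le f_*,\qquad f_j(+)+f_j(-)\le2-s=2f_*-s\gamma .\tag{4}$$

Let $D_j(\pm)=\min\{1,(f_*-f_j(\pm))/(s\gamma)\}$. Then $D_j(+)+D_j(-)\ge1$, and
$$\mathcal L(\Pi)-L^*\ge\tfrac78\Big(1-e^{-s\gamma\sum_jD_j(z_j)}\Big).$$
If $\sum_jD_j(z_j)\ge k/10$, the right side is at least $\frac78(1-e^{-4\varepsilon})>\varepsilon$. A successful procedure thus has
$$\frac1k\sum_j\mathbb ED_j(z_j)\le\frac23\cdot\frac1{10}+\frac13=0.4 .$$

Let $a_j$ be the posterior probability that $z_j=+$, given all outcomes and the other coordinates of $z$. Then $\mathbb ED_j(z_j)\ge\mathbb E\min\{a_j,1-a_j\}$, and so
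$$\frac1k\sum_j\mathbb E\,|a_j-\tfrac12|\ge0.1 .\tag{5}$$

*Part (a).* With $m$ copies, $\mathbb E|a_j-\frac12|$ is at most half the trace distance between the two possible inputs. This is at most $\frac12\sqrt{1-\kappa^{2m}}\le\frac12\sqrt{2ms\gamma^2}$. By (5),
$$m\ge\frac1{50s\gamma^2}=\Omega\!\left(\frac{k(L+\varepsilon)}{\varepsilon^2}\right).$$

*Part (b).* Fix a history of outcomes. The next measurement acts on $\psi_z$ through two effects $F_0,F_1$. Let $r_y(z)=\|F_y^{1/2}\psi_z\|$, and let $z^j$ be $z$ with coordinate $j$ flipped.

If $r_y(z)>0$, the vector $e=F_y\psi_z/r_y(z)$ has norm at most 1. By Cauchy–Schwarz,
$$r_y(z)-r_y(z^j)\le\operatorname{Re}\langle e,\psi_z-\psi_{z^j}\rangle .$$
The Gram matrix of the vectors $\psi_z-\psi_{z^j}$ has diagonal entries $2(1-\kappa)$ and off-diagonal entries $(1-\kappa)^2$. Since $k(1-\kappa)\le1$, its norm is at most $3s\gamma^2$. Therefore, for every $z$,
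$$\sum_j\sum_y\big(r_y(z)-r_y(z^j)\big)_+^2\le6s\gamma^2 .\tag{6}$$

The posterior of $z_j$ evolves as a martingale starting at $1/2$. Let $a$ be its current value, and let $p_\pm$ be the two possible laws of the next outcome. The conditional variance of the next increment is
$$\sum_y\frac{a^2(1-a)^2(p_+-p_-)^2}{ap_++(1-a)p_-}\le2a(1-a)\sum_y\big(\sqrt{p_+}-\sqrt{p_-}\big)^2 .$$
Here we used $ap_++(1-a)p_-\ge a(1-a)(p_++p_-)$. The right side is at most
$$2\sum_y\Big[a\big(\sqrt{p_+}-\sqrt{p_-}\big)_+^2+(1-a)\big(\sqrt{p_-}-\sqrt{p_+}\big)_+^2\Big].$$
This is twice the conditional expectation of the $j$-th term of (6).

Summing over $j$ and over the $m$ steps gives $\sum_j\mathbb E(a_j-\frac12)^2\le12ms\gamma^2$. By (5) and Cauchy–Schwarz,
$$m\ge\frac k{1200s\gamma^2}=\Omega\!\left(\frac{k^2(L+\varepsilon)}{\varepsilon^2}\right).$$

*Two-parameter block.* Set the second angle of every block to zero. If the CNOT follows the rotations, it acts trivially when its control is found in $|0\rangle$. The ansatz then contains $|\psi\rangle\langle\psi|\otimes I$ for every real product state $\psi$. If the CNOT comes first, the same holds up to a fixed permutation of the basis, which we absorb into the instance.

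Take $k=n-b$, $s=40\varepsilon/k$ and $\gamma=f_*=1$. Use one-qubit groups with
$$\varphi_+=|0\rangle,\qquad\varphi_-=(1-s)|0\rangle+\sqrt{2s-s^2}\,|1\rangle .$$
Then $L^*=0$ and $\kappa=1-s$. Inequality (4) holds for every $\omega_j$, because $f_j(+)+f_j(-)\le1+\kappa$. The rest of the proof is unchanged. ∎

The proof still applies if the procedure chooses the index $x$ of each patch. Reusing patches across mini-batches therefore does not avoid the bounds.

### D. Unrestricted encoders

We finally let $\mathcal P$ contain all projectors of rank $K$, so that $L^*=\sum_{j>K}\lambda_j$. This gives up the logarithmic parameter count in exchange for the best possible cost.

**Theorem 3.** *Let $2\le K\le d/2$, and let $\varepsilon$ be below a sufficiently small absolute constant. With joint measurements, the number of copies necessary and sufficient to succeed with probability $0.99$ is*
$$\Theta\!\left(\frac{Kd}{\varepsilon}+\frac{K^2L}{\varepsilon^2}\right).$$

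*Proof.* For any rank-$K$ projector $\hat\Pi$, write $O=\hat\Pi-\Pi^\circ$ and $x=\mathcal L(\hat\Pi)-L^*$. In the eigenbasis of $\rho$, the diagonal of $O^2$ is $1-\hat\Pi_{ii}$ for $i\le K$ and $\hat\Pi_{ii}$ for $i>K$. Hence, for every $\mu\in[\lambda_{K+1},\lambda_K]$,
$$x=\operatorname{tr}\big(|\rho-\mu I|\,O^2\big).\tag{7}$$

*Measurement.* There is a channel that maps $\rho^{\otimes m}$ to $m$ copies of a random purification $\Psi\in\mathbb C^d\otimes\mathbb C^d$ [24]. We apply it and measure the POVM $|h\rangle\langle h|^{\otimes m}\,d\nu(h)/m!$ on the symmetric subspace. Here $\nu$ is the standard complex Gaussian measure. We set
$$\hat\rho=\frac{\operatorname{tr}_2|h\rangle\langle h|-dI}{m}$$
and output the projector $\hat\Pi$ onto the top $K$ eigenvectors of $\hat\rho$. Write $E=\hat\rho-\rho$ and $\beta=d/m$. Since $\operatorname{tr}(O\hat\rho)\ge0$, we have $x\le\operatorname{tr}(OE)$.

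*Concentration.* The outcome has density $|\langle h|\Psi\rangle|^{2m}/m!$ with respect to $\nu$. For Hermitian $H$ with $\|H\|\le1/2$, Gaussian integration gives
$$\mathbb E\,e^{\langle h|H\otimes I|h\rangle}=\det(I-H)^{-d}\,\big(\operatorname{tr}\rho(I-H)^{-1}\big)^m .$$
For $|u|\le1/2$, we have $-\ln(1-u)\le u+u^2$ and $(1-u)^{-1}\le1+u+2u^2$. It follows that
$$\ln\mathbb E\,e^{m\operatorname{tr}(HE)}\le d\|H\|_F^2+2m\operatorname{tr}(\rho H^2).$$
By Chernoff's bound, for every fixed Hermitian $H$ and every $t\lesssim d$,
$$|\operatorname{tr}(HE)|\lesssim\sqrt{t\operatorname{tr}(\rho H^2)/m}+\beta\|H\|_F\tag{8}$$
with probability at least $1-2e^{-t}$.

Let $B=(\rho+\beta I)^{1/2}$, with eigenvalues $B_i$, and let $\Gamma$ solve $E=B\Gamma+\Gamma B$. For a unit vector $u$, we have $\langle u|\Gamma|u\rangle=\operatorname{tr}(H_uE)$, where $(H_u)_{ij}=u_i\bar u_j/(B_i+B_j)$. This matrix satisfies $\operatorname{tr}(\rho H_u^2)\le1$ and $\|H_u\|_F\le1/(2\sqrt\beta)$. Applying (8) on a $1/4$-net of size at most $9^{2d}$ gives, with probability at least $0.995$,
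$$\|\Gamma\|\lesssim\sqrt\beta .\tag{9}$$

Now take $\mu=\lambda_{K+1}$ and a large constant $C_0$. If $\mu\le C_0\beta$, let $Q=0$. Otherwise, let $Q$ project onto the eigenvectors of $\rho$ with eigenvalue in $[\mu/2,2\mu]$. We bound the contributions of $O'=O-QOQ$ and $QOQ$ separately.

*Away from the threshold.* If $Q=0$, then (7) and $\|O\|_F^2\le2K$ give $\|O'\rho^{1/2}\|_F^2\le x+2C_0K\beta$.

Otherwise, every eigenvalue $\lambda$ outside the window satisfies $\max\{\lambda,\mu\}\le2|\lambda-\mu|$. Since $O'=OQ^\perp+Q^\perp OQ$, (7) gives
$$\|O'\rho^{1/2}\|_F^2\le\|OQ^\perp\rho^{1/2}\|_F^2+2\mu\|Q^\perp O\|_F^2\le6x .$$

In both cases, $\|O'B\|_F^2\lesssim x+K\beta$, and $O'$ has rank at most $4K$. By (9),
$$|\operatorname{tr}(O'E)|\le2\|\Gamma\|\sqrt{4K}\,\|O'B\|_F\le\frac x4+O(K\beta).\tag{10}$$

*Near the threshold.* Suppose that $Q\ne0$. Let $Q_1=Q\Pi^\circ$ and $Q_2=Q-Q_1$, and let $r$ be the rank of $Q_2$. Then $r\mu\le2L$. Applying (8) on a net of the range of $Q$ gives, with probability at least $0.995$,
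$$\|QEQ\|\lesssim\sqrt{\mu\operatorname{tr}Q/m}+\beta .$$
The constant here does not depend on $C_0$. Since $\operatorname{tr}Q\le d$, we can fix $C_0$ so that also $\|QEQ\|\le\mu/8$.

By (7),
$$\|Q_1OQ_1\|_1\le\operatorname{tr}\Pi^\circ(I-\hat\Pi)=\operatorname{tr}(I-\Pi^\circ)\hat\Pi\le r+\frac{2x}\mu .$$
The remainder $Q_2OQ+Q_1OQ_2$ has trace norm at most $2r$, because $\|O\|\le1$. Together with $\|O\|_1\le2K$, this yields
$$\|QOQ\|_1\le3\min\{K,r\}+\frac{2x}\mu .$$
Furthermore, $\min\{K,r\}^2(K+r)\mu\le2K^2r\mu\le4K^2L$. Since $\operatorname{tr}Q\le K+r$, we obtain
$$|\operatorname{tr}(QOQ\,E)|\le\frac x4+O\big(K\sqrt{L/m}+K\beta\big).\tag{11}$$
Adding (10) and (11) gives $x\lesssim Kd/m+K\sqrt{L/m}$, which proves the upper bound.

*Lower bound, first term.* Let $\rho=\Pi/K$ for an unknown $\Pi$, so that $L^*=0$. Success implies $\|\hat\Pi-\Pi\|_F^2\le2K\varepsilon$. Thus $\hat\Pi/K$ is within trace distance $\sqrt\varepsilon$ of $\rho$. Learning such states to trace distance $\xi$ requires $\Omega(Kd/\xi^2)$ copies [25], which gives $\Omega(Kd/\varepsilon)$.

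*Lower bound, second term.* We may assume $L\le1/4$. Let $k=K-1$. For an absolute constant $c>0$, there are at least $e^{k^2}$ rank-$k$ projectors $R$ on $\mathbb C^{2k}$ with pairwise distances $\|R-R'\|_F^2\ge ck$ [26].

If $L<5\varepsilon/c$, the first term dominates. Otherwise, set $\gamma=5\varepsilon/(cL)$ and
$$\rho_R=(1-2L)|0\rangle\langle0|\ \oplus\ \frac Lk\big(I+\gamma(2R-I)\big).$$
These states have $L^*\le L$. With $\mu=L/k$, identity (7) gives $x\ge(\gamma L/k)\|O\|_F^2$. Success therefore implies $\|O\|_F^2\le ck/5$, which identifies $R$.

The relative entropy of $\rho_R$ with respect to the state with $\gamma=0$ is at most $2L\gamma^2$. The Holevo and Fano inequalities then give $2mL\gamma^2\gtrsim k^2$, that is, $m\gtrsim K^2L/\varepsilon^2$. ∎

## VI. Conclusion

We have shown that QPB-AE can be trained to within $\varepsilon$ of its global optimum while keeping its logarithmic parameter count and measuring one patch at a time. For perfectly compressible data and a fixed bottleneck, $O(n\log n/\varepsilon)$ patches suffice, whereas SWAP test training needs $\Omega(n^2/\varepsilon)$. For general MPS blocks, our bounds match up to the factor $\log n=\log\log_2d$ at every value of $L$. For unrestricted encoders, they match up to constants.

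These results count noiseless state preparations. We report no experiments and make no claim about benchmark scores. Our classical post-processing searches a net of size $(p/\varepsilon)^{O(p)}$, so it is not efficient in the number $p$ of parameters. When pixel values can be read directly, the cost can also be evaluated classically, so the bounds do not assert a quantum advantage. Removing the factor $\log n$ and making the search efficient are natural directions for future work.

## References

[1] M. F. Madeira, A. Poggiali and J. M. Lorenz, "Quantum patch-based autoencoder for anomaly segmentation," arXiv:2404.17613.

[2] J. Romero, J. P. Olson and A. Aspuru-Guzik, "Quantum autoencoders for efficient compression of quantum data," arXiv:1612.02806.

[3] S. Ganguly, X. Liang and D. Makris, "Compression-driven anomaly detection in brain MRI using an interpretable quantum autoencoder," arXiv:2606.27411.

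[4] D. Slabbert and F. Petruccione, "Quantum convolutional autoencoders for reconstruction-based anomaly detection," arXiv:2607.02135.

[5] H. Ma et al., "On compression rate of quantum autoencoders: Control design, numerical and experimental realization," arXiv:2005.11149.

[6] M. C. Caro et al., "Generalization in quantum machine learning from few training data," *Nat. Commun.* 13, 2022.

[7] H.-Y. Huang, R. Kueng and J. Preskill, "Predicting many properties of a quantum system from very few measurements," *Nat. Phys.* 16, 2020.

[8] A. Basheer, Y. Feng, C. Ferrie and S. Li, "Alternating layered variational quantum circuits can be classically optimized efficiently using classical shadows," arXiv:2208.11623; see also arXiv:2309.04754.

[9] S. Zhuang et al., "Quantum autoencoder: An efficient approach to quantum feature map generation," arXiv:2509.19157.

[10] S. Grewal, A. Pelecanos, J. Spilecki, E. Tang and J. Wright, "Pretty good shadow tomography," arXiv:2610.06781.

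[11] C. Cedillo Vayson de Pradenne and J. Cotler, "Proper agnostic learning of matrix product states and tree tensor networks," arXiv:2609.30148.

[12] R. O'Donnell and J. Wright, "Efficient quantum tomography," arXiv:1508.01907.

[13] A. Pelecanos, J. Spilecki, E. Tang and J. Wright, "The Keyl-Werner algorithm is not optimal for spectrum estimation," arXiv:2607.27117.

[14] S. Chen, B. Huang, J. Li, A. Liu and M. Sellke, "When does adaptivity help for quantum state learning?" *FOCS*, 2023.

[15] T. Lattimore and C. Szepesvári, *Bandit Algorithms*, Cambridge University Press, 2020, Chs. 21–22.

[16] H. P. Wynn, "The sequential generation of D-optimum experimental designs," *Ann. Math. Statist.* 41, 1970.

[17] J. Depersin, "Robust subgaussian estimation with VC-dimension," arXiv:2004.11734.

[18] B. Yu, "Assouad, Fano, and Le Cam," in *Festschrift for Lucien Le Cam*, Springer, 1997.

[19] J. Acharya, C. L. Canonne, Z. Sun and H. Tyagi, "Unified lower bounds for interactive high-dimensional estimation under information constraints," *NeurIPS*, 2023.

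[20] A. Pelecanos, J. Spilecki, E. Tang and J. Wright, "Mixed state tomography reduces to pure state tomography," arXiv:2511.15806.

[21] M. Reiß and M. Wahl, "Nonasymptotic upper bounds for the reconstruction error of PCA," *Ann. Statist.* 48, 2020.

[22] P. W. Goldberg and M. R. Jerrum, "Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers," *Mach. Learn.* 18, 1995.

[23] V. N. Vapnik and A. Ya. Chervonenkis, "On the uniform convergence of relative frequencies of events to their probabilities," *Theory Probab. Appl.* 16, 1971.

[24] E. Tang, J. Wright and M. Zhandry, "Conjugate queries can help," arXiv:2510.07622.

[25] T. Scharnhorst, J. Spilecki and J. Wright, "Optimal lower bounds for quantum state tomography," arXiv:2510.07699.

[26] S. J. Szarek, "Nets of Grassmann manifold and orthogonal group," in *Proc. Research Workshop on Banach Space Theory*, Iowa City, 1982.
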